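\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{\bf Two-parameter Fleming--Viot processes\\ with general mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Let $0<\alpha<1$, $\theta\ge0$, and let $A$ generate a Feller process on a compact type space. We construct the Fleming--Viot process with parameters $(\alpha,\theta)$ and mutation operator $A$. It is the unique solution of an explicit martingale problem with the classical covariance, and its ranked masses form Petrov's diffusion. The operator $A$ enters only through the domain of the generator, which contains the functions
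$$
\sum_i p_i\phi(x_i)-\frac1{1+\alpha}\sum_i p_i^{1+\alpha}A\phi(x_i)
$$
of the masses $p_i$ and the types $x_i$. The process is the limit of Moran models of size $N$ with mutation of order $N^{-\alpha}$. Any fixed uniquely ergodic mutation kernel, parent dependent or not, leads in the limit to a reversible diffusion with Pitman--Yor equilibrium. This holds for all $\theta>-\alpha$. Finally, we determine all reversible distributions for every mutation operator, which gives the two-parameter counterpart of the Li--Shiga--Yao theorem.

\section{Introduction}

Fix $0\le\alpha<1$ and $\theta>-\alpha$. Break a stick of length one by successively removing independent fractions with laws $Beta(1-\alpha,\theta+k\alpha)$, $k\ge1$, of what is left. The ranked lengths $(p_1,p_2,\dots)$ have the Poisson--Dirichlet distribution $PD(\alpha,\theta)$ (\cite{PY}). If $\xi_1,\xi_2,\dots$ are independent of the lengths and i.i.d.\ with law $\nu_0$, then the law $\Pi_{\alpha,\theta,\nu_0}$ of $\sum_ip_i\delta_{\xi_i}$ is the two-parameter Dirichlet process, or Pitman--Yor process.

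For $\alpha=0$ the dynamic theory is that of the Fleming--Viot process (\cite{FV,EK93}). For every mutation operator there is a well-posed martingale problem, and its solution is the limit of Moran models. Within this family the Dirichlet process is singled out by reversibility: Li, Shiga and Yao \cite{LSY} proved that an irreducible mutation operator admits a reversible distribution only if it is parent independent.

For $\alpha>0$, Petrov \cite{P} constructed the unlabelled model, with generator
\begin{equation}\label{petrov}
\frac12\sum_{i,j}p_i(\delta_{ij}-p_j)\partial_i\partial_j-\frac12\sum_i(\alpha+\theta p_i)\partial_i .
\end{equation}
Moran and Wright--Fisher approximations were given in \cite{RW} and \cite{CBERS}. Feng and Sun \cite{FS10} asked for a labelled model. In \cite{FS19} they obtained one for $\alpha=1/2$ and countably many types. They also showed that, for diffuse $\nu_0$ and $\theta=0$, even linear functionals can fail to lie in the domain of the generator. Forman, Rizzolo, Shi and Winkel \cite{FRSW} constructed, from marked L\'evy processes, a measure-valued diffusion with stationary law $\Pi_{\alpha,\theta,\nu_0}$. Its ranked masses were identified with Petrov's diffusion in \cite{FPRW}. Recently Feng and Sun \cite{FS26} found a labelled model with an explicit generator by changing the diffusion coefficient. They point out that no explicit generator is known for the classical coefficient. In these labelled models new types come from a fixed base measure. We know of no two-parameter Fleming--Viot process with parent dependent mutation, such as the stepwise mutation of \cite{FV}.

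The purpose of this paper is to extend all three parts of the classical theory to $0<\alpha<1$. In the underlying Moran model every family, whatever its size, founds new families with weight $\alpha$, and the type of the new family is a mutation of the type of the old one. This happens mostly to very small families, so in the limit mutation becomes a boundary condition at mass zero. The critical order of mutation is $N^{-\alpha}$. At this order we obtain a new diffusion for each mutation operator. A kernel which does not depend on $N$ is far above this order, and if it is uniquely ergodic the limit remembers only its invariant measure. Thus the Pitman--Yor equilibrium is universal when $\alpha>0$, whereas the Dirichlet equilibrium is exceptional when $\alpha=0$.

Several ideas come from earlier work. The founding of families by families underlies the construction in \cite{FRSW}. The link between a boundary condition for a Bessel operator and a time change by local time goes back to \cite{MO}. Our passage to the limit follows the plan of \cite{CBERS}, in which loss of mass is excluded first. For $\alpha=0$ and finitely many marks, a state space like ours is used in \cite{CR}.

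In Section 2, we formulate the martingale problem and prove uniqueness by a duality with Wright--Fisher diffusions and their boundary local times. In Section 3, we prove convergence of the Moran models, which gives existence and universality. In Section 4, we classify the reversible distributions and prove an ergodic theorem.

\section{Dynamic model with general mutation}

Throughout the paper, $0<\alpha<1$, $S$ is a compact metric space, and $\nu$ is a probability measure on $S$, the law of the type of an immigrant. Locally compact spaces are covered by one-point compactification. A \emph{mutation semigroup} is a family $(P_s)_{s\ge0}$ of Markov operators on $C(S)$ such that $P_sP_t=P_{s+t}$ and $s\mapsto P_sf$ is norm continuous on $[0,\infty)$ for each $f$. We do not require $P_0=\Id$. Hence, besides all conservative Feller semigroups, we allow $P_s(x,\cdot)\equiv\nu_0$, which we call the \emph{parent independent} semigroup. We assume that $\theta\ge0$, except in the parent independent case, where any $\theta>-\alpha$ is allowed.

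We have $C(S)=\operatorname{Ran}P_0\oplus\ker P_0$. Let $(A,D(A))$ be the generator of $(P_s)$ on $\operatorname{Ran}P_0$, and put $R_\lambda=\int_0^\infty e^{-\lambda s}P_sds$. A pair $(\phi,\psi)$ in $C(S)$ is \emph{admissible} if $\phi\in D(A)$ and $P_0\psi=A\phi$. For a Feller semigroup this means $\psi=A\phi$. In the parent independent case it means that $\phi$ is constant and $\nu_0(\psi)=0$.

Let $\overline\X$ be the set of point measures $\eta=\sum_i\delta_{z_i}$, $z_i=(p_i,x_i)\in(0,1]\times S$, with $\sum_ip_i\le1$. It is compact and metrizable in the vague topology. A point $z_i$ is a family of mass $p_i$ and type $x_i$. Our state space is the $G_\delta$ subset $\X=\{\sum_ip_i=1\}$, and the type distribution of $\eta$ is $\mu=\sum_ip_i\delta_{x_i}$. For $k\in C([0,1]\times S)$, the function $\sum_ip_ik(z_i)$ is continuous at every point of $\X$. Set
$$
\langle k,l\rangle_\eta=\sum_ip_ik(z_i)l(z_i)-\sum_ip_ik(z_i)\sum_ip_il(z_i).
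$$

A prime denotes the derivative in the mass variable. Let $\K$ be the vector space of functions
\begin{equation}\label{test}
k(u,x)=\phi(x)-u^\alpha\psi(x)+g(u,x),\qquad (u,x)\in[0,1]\times S,
\end{equation}
where $(\phi,\psi)$ is admissible, $g$ and $g'$ are continuous on $[0,1]\times S$, and $g(0,\cdot)=0$. For $k\in\K$ define $F_k(\eta)=\sum_i\int_0^{p_i}k(u,x_i)du$, $\nabla F_k=k$, and
\begin{equation}\label{gen}
LF_k(\eta)=\frac12\sum_i\big[p_i(1-p_i)k'(z_i)-(\alpha+\theta p_i)k(z_i)+\alpha\phi(x_i)\big]+\frac\theta2\nu(\phi).
\end{equation}
Since $uk'-\alpha k+\alpha\phi=ug'-\alpha g$, the summand is $p_i$ times a continuous function on $[0,1]\times S$. So $LF_k$ is bounded and continuous on $\X$.

A continuous $\X$-valued process $(\eta_t)$ \emph{solves the martingale problem} if, for every $k\in\K$,
$$
F_k(\eta_t)-\int_0^tLF_k(\eta_s)ds\ \text{ is a martingale with bracket }\int_0^t\langle k,k\rangle_{\eta_s}ds .
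$$
Let $\D$ be the algebra of polynomial expressions in the $F_k$. Extend $\nabla$ to $\D$ as a derivation, and extend $L$ by
\begin{equation}\label{prod}
L(FG)=FLG+GLF+\langle\nabla F,\nabla G\rangle_\eta .
\end{equation}
By It\^o's formula, $(\eta_t)$ is a solution if and only if $F(\eta_t)-\int_0^tLF(\eta_s)ds$ is a martingale for all $F\in\D$.

\begin{thm}\label{main}
{\rm(i)} For every initial distribution on $\X$, the martingale problem has a solution, unique in law. The laws $\PP_\eta$, $\eta\in\X$, depend continuously on $\eta$ and form a strong Markov family.

{\rm(ii)} The ranked masses of $\eta_t$ form Petrov's diffusion.

{\rm(iii)} Almost surely, $t\mapsto\mu_t$ is continuous in total variation.

{\rm(iv)} Let $S_0$ be a Borel set with $\nu(S_0)=1$, such that $P_s(x,\cdot)$ is diffuse and carried by $S_0$ for all $x\in S_0$, $s>0$. If the types in $\eta_0$ are distinct points of $S_0$, then almost surely this remains true at all times. In this case $\mu_t$ determines $\eta_t$ and is itself a diffusion.
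\end{thm}

Part (iv) applies, for example, to Brownian mutation on $S_0=\mathbb R^d$.

We use two known facts about (\ref{petrov}). First, defined by continuous extension on the algebra generated by $1$ and $\sum_ip_i^r$, $r=2,3,\dots$, its closure generates a Feller diffusion on $\{p_1\ge p_2\ge\dots\ge0,\ \sum_i p_i\le1\}$, whose unique stationary distribution is $PD(\alpha,\theta)$ (\cite{P}). In particular its martingale problem is well posed. Second, for any initial distribution, almost surely $\sum_ip_i(t)=1$ for all $t>0$ (\cite{E14}).

\subsection{The dual process}

For $n\ge1$, let $\Delta_n=\{u\in[0,1]^n:|u|\le1\}$, where $|u|=\sum_ju_j$. Write $B=u\partial_u^2+(1-\alpha)\partial_u$, let $B_j$ be this operator in the variable $u_j$, and put $Z=\sum_ju_j\partial_j$. Define $\lambda_n=n(n-1+\theta)/2$ and
\begin{align}
G_n&=\frac12\sum_jB_j-\frac12Z(Z-1+\theta+2n)\label{Gn}\\
&=\frac12\sum_{j,l}u_j(\delta_{jl}-u_l)\partial_j\partial_l+\frac12\sum_j\big(1-\alpha-(\theta+2n)u_j\big)\partial_j.\nonumber
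\end{align}
This operator generates a Wright--Fisher diffusion $Y=(Y^1,\dots,Y^n)$ on $\Delta_n$ (\cite[Theorem 8.2.8]{EK}). Let $\tau_j=\inf\{t\ge0:Y^j_t=0\}$. For $0<\varepsilon\le1$ and $v\ge0$, set
$$
w_\varepsilon(v)=(v+\varepsilon)^\alpha-\varepsilon^\alpha-v^\alpha,\qquad
c_\varepsilon(v)=\tfrac12\alpha(1-\alpha)\varepsilon(v+\varepsilon)^{\alpha-2}.
$$
Direct computation and scaling give, for $v>0$,
\begin{equation}\label{w}
Bv^\alpha=0,\qquad Bw_\varepsilon=2c_\varepsilon,\qquad |w_\varepsilon|+|vw_\varepsilon'|+|v^2w_\varepsilon''|\le C\varepsilon^\alpha .
\end{equation}

\begin{lem}\label{loc}
Let $\ell^{j,\varepsilon}_t=\int_0^tc_\varepsilon(Y^j_s)ds$. There is a continuous increasing process $\ell^j$ such that, for all $T$,
$$
\lim_{\varepsilon\to0}\sup_u\E_u\sup_{t\le T}|\ell^{j,\varepsilon}_t-\ell^j_t|^2=0 .
$$
Almost surely, $\ell^j_t>0$ exactly when $t>\tau_j$.
\end{lem}

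\begin{proof}
Let $e_\varepsilon=(u_j+\varepsilon)^\alpha$ and $\beta=\alpha(\alpha-1+\theta+2n)/2>0$. By (\ref{w}), $G_ne_\varepsilon=c_\varepsilon(u_j)-\beta u_j^\alpha+O(\varepsilon^\alpha)$. Hence $\E_u\ell_T^{j,\varepsilon}$ is bounded in $u$ and $\varepsilon$. Let $N^\varepsilon$ be the martingale part of $e_\varepsilon(Y)$. For $\varepsilon<\delta$, the function $e=e_\delta-e_\varepsilon$ satisfies $|e|\le\delta^\alpha$, so
$$
\E_u\langle N^\delta-N^\varepsilon\rangle_T=\E_u\Big[e(Y_T)^2-e(u)^2-2\int_0^T(eG_ne)(Y_s)ds\Big]\le C\delta^\alpha .
$$
Doob's inequality gives the convergence, and $(Y^j_t)^\alpha-\ell^j_t+\beta\int_0^t(Y^j_s)^\alpha ds$ is a martingale.

Since $c_\varepsilon\to0$ uniformly away from $0$, $\ell^j$ vanishes on $[0,\tau_j]$. From time $\tau_j$ until $\ell^j$ becomes positive, $(Y^j)^\alpha$ is a nonnegative supermartingale started at zero, so it stays at zero. But $Y^j$ has drift $(1-\alpha)/2$ at zero and cannot vanish on an interval. So $\ell^j$ becomes positive immediately after $\tau_j$.
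\end{proof}

Put $K^j_t=\Id$ for $t<\tau_j$, and $K^j_t=P_{\ell^j_t}$ for $t\ge\tau_j$. For a bounded Borel function $k$ on $\Delta_n\times S^n$, regarded also as a function of $n$ pairs $z_j=(u_j,x_j)$, define
\begin{align*}
\T_tk(u,x)&=e^{-\lambda_nt}\,\E_u\int_{S^n}k(Y_t,y)\prod_jK^j_t(x_j,dy_j),\\
C_nk(z_1,\dots,z_{n-1})&=\frac12\sum_{j=1}^n\int_Sk(z_1,\dots,z_{j-1},(0,y),z_j,\dots,z_{n-1})\Big(\theta\nu+\alpha\sum_{l<n}\delta_{x_l}\Big)(dy),\\
H_k(\eta)&=\sum_{i_1,\dots,i_n\ {\rm distinct}}\int_0^{p_{i_1}}\!\!\cdots\int_0^{p_{i_n}}k(u,x_{i_1},\dots,x_{i_n})du .
\end{align*}
For a solution $(\eta_t)$, the formula $m^n_t(k)=\E H_k(\eta_t)$ defines a subprobability measure which does not charge $\{u_1\cdots u_n=0\}$. We set $m^0_t=1$.

\begin{thm}\label{dual}
For every solution, every $T>0$, and every bounded Borel $k$ vanishing on $\{u_1\cdots u_n=0\}$,
\begin{equation}\label{duality}
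m^n_T(k)=m^n_0(\T_Tk)+\int_0^Tm^{n-1}_t(C_n\T_{T-t}k)dt .
\end{equation}
\end{thm}

Thus each dual particle mutates on the clock of its local time at zero. The proof starts from the following identity.

\begin{lem}\label{hier}
Let $k=k_1\otimes\dots\otimes k_n$, where each $k_j\in\K$ is $C^2$ in $u>0$ and $Bk_j$ extends continuously to $[0,1]\times S$. Then $H_k\in\D$ and
$$
\frac d{dt}m^n_t(k)=m^n_t((G_n-\lambda_n)k)+m^{n-1}_t(C_nk).
$$
\end{lem}

\begin{proof}
Let $h_j(p,x)=\int_0^pk_j(u,x)du$ and $\phi_j=k_j(0,\cdot)$. The derivative of a product of two or more of the $h_j$ is $C^1$ in $p$ and vanishes at $p=0$, so it lies in $\K$. Inclusion--exclusion gives $H_k\in\D$.

On configurations with finitely many points, every $F\in\D$ satisfies
$$
2LF=\sum_i(p_i\partial_i^2-\alpha\partial_i)F-Z(Z-1+\theta)F+\int_S\partial^0_yF\,\Big(\theta\nu+\alpha\sum_i\delta_{x_i}\Big)(dy),
$$
where now $Z=\sum_ip_i\partial_i$, and $\partial^0_yF=\lim_{p\downarrow0}[F(\eta+\delta_{(p,y)})-F(\eta)]/p$. Indeed, the two sides agree on the $F_k$ and obey the same product rule.

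For $F=H_k$, the function $\partial_y^0F$ is the sum over $j$ of $\phi_j(y)$ times the distinct sum of the other $n-1$ factors. The term $\theta\nu$, together with the terms in which $i$ is one of these $n-1$ indices, gives $2H_{C_nk}$. The remaining terms add $\alpha\phi_j$ to $pk_j'-\alpha k_j$ in the $j$th factor of an $n$-fold distinct sum. Now $pk_j'-\alpha k_j+\alpha\phi_j=\int_0^pBk_j\,du$ and $ZH_k=H_{(Z+n)k}$. Also
$$
(Z+n)(Z+n-1+\theta)=Z(Z-1+\theta+2n)+2\lambda_n .
$$
Therefore $LH_k=H_{(G_n-\lambda_n)k}+H_{C_nk}$. This extends to all $\eta$ by truncation, and we take expectations.
\end{proof}

\subsection{Duality and uniqueness}

\noindent{\bf Proof of Theorem \ref{dual}.}\quad We cannot insert $\T_tk$ in Lemma \ref{hier}, since its regularity at the corners of $\Delta_n$ is not known. Instead we turn the boundary condition into a boundary term, and then pass to an integral form which needs no derivatives in $u$.

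\smallskip\noindent{\it Step 1: boundary measures.} On $[0,T]\times\Delta_n\times S^n$, let $\gamma^j_\varepsilon=c_\varepsilon(u_j)m^n_t(du,dx)dt$. Lemma \ref{hier} with $n=1$ and $k=(u+\varepsilon)^\alpha-\varepsilon^\alpha$ shows that $\int_0^Tm^1_t(c_\varepsilon)dt$ is bounded in $\varepsilon$. Each marginal of $m^n_t$ is dominated by $m^1_t$. So we can fix a sequence $\varepsilon\to0$ along which every $\gamma^j_\varepsilon$ converges weakly. The limit $\gamma^j$ is carried by $\{u_j=0\}$. All limits below are taken along this sequence.

\smallskip\noindent{\it Step 2: weak form.} Split $\{1,\dots,n\}$ into disjoint sets $I$ and $J$. Fix $f_j\in D(A^2)$ for $j\in I$ and $f_j\in\ker P_0$ for $j\in J$. Let $V_0$ be the span of the products $v_1\otimes\dots\otimes v_n$ with $v_j\in D(A)$ for $j\in I$ and $v_j=f_j$ for $j\in J$. Let $A_j$ denote $A$ acting on the $j$th factor, and let $V$ be the completion of $V_0$ in the norm $\|v\|_\infty+\sum_{j\in I}\|A_jv\|_\infty$. The inclusion and the $A_j$ extend to bounded maps from $V$ to $C(S^n)$.

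Let $\mathcal C$ be the Banach space of continuous maps $\Delta_n\to V$ which vanish on the faces $\{u_j=0\}$, $j\in J$. The subspace $\mathcal C_0$ consisting of $\prod_{j\in J}u_j^\alpha$ times polynomials with coefficients in $V_0$ is dense in $\mathcal C$.

Consider a monomial $\kappa=\bigotimes_ja_j(u_j)v_j$ in $\mathcal C_0$. Put
$$
k^\varepsilon_j=a_jv_j+a_j(0)w_\varepsilon Av_j\quad(j\in I),\qquad k_j^\varepsilon=a_jf_j\quad(j\in J).
$$
These functions satisfy the hypotheses of Lemma \ref{hier}. By (\ref{Gn}) and (\ref{w}), their tensor product $k^\varepsilon$ converges uniformly to $\kappa$, and
$$
G_nk^\varepsilon=G_n\kappa+\sum_{j\in I}c_\varepsilon(u_j)(A_j\kappa)|_{u_j=0}+O(\varepsilon^\alpha)\Big(1+\sum_{j\in I}c_\varepsilon(u_j)\Big).
$$
We integrate the identity of Lemma \ref{hier} against a $C^1$ function of $t$ and let $\varepsilon\to0$. By Step 1 and linearity,
\begin{equation}\label{weak}
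m^n_T(\kappa_T)-\int_0^Tm^n_t\big((\partial_t+G_n-\lambda_n)\kappa_t\big)dt
=m^n_0(\kappa_0)+\int_0^Tm^{n-1}_t(C_n\kappa_t)dt+\sum_{j\in I}\gamma^j(A_j\kappa)
\end{equation}
for every $C^1$ curve $(\kappa_t)$ in a finite-dimensional subspace of $\mathcal C_0$.

\smallskip\noindent{\it Step 3: integral form.} Let $\tau_J=\min_{j\in J}\tau_j$, with $\tau_\emptyset=\infty$, and $U_tb(u)=e^{-\lambda_nt}\E_u[b(Y_t);t<\tau_J]$. We have $Bu^r=r(r-\alpha)u^{r-1}$ and $Bu^{r+\alpha}=r(r+\alpha)u^{r+\alpha-1}$. So each $b\in\mathcal C_0$ lies in a finite-dimensional $G_n$-invariant subspace of $\mathcal C_0$. It\^o's formula up to time $\tau_J$, at which all elements of $\mathcal C_0$ vanish, gives $U_tb=e^{t(G_n-\lambda_n)}b$. Hence $(U_t)$ is a strongly continuous semigroup on $\mathcal C$.

For $b\in\mathcal C$ and $h\in C([0,T];\mathcal C)$, set
\begin{equation}\label{kappa}
\kappa_t=U_{T-t}b+\int_t^TU_{s-t}h_sds .
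\end{equation}
Then
\begin{equation}\label{mild}
m^n_T(b)+\int_0^Tm^n_t(h_t)dt=m^n_0(\kappa_0)+\int_0^Tm^{n-1}_t(C_n\kappa_t)dt+\sum_{j\in I}\gamma^j(A_j\kappa).
\end{equation}
Indeed, this is (\ref{weak}) when $b$ and all $h_t$ lie in one finite-dimensional subspace of $\mathcal C_0$, and both sides are continuous in $(b,h)$.

\smallskip\noindent{\it Step 4: cancellation of the boundary term.} For $l\in[0,\infty)^I$, let $f(l)\in V_0$ be the tensor product of the functions $P_{l_j}f_j$, $j\in I$, and $f_j$, $j\in J$. This is a $C^1$ map into $V$ with bounded derivatives $\partial_jf=A_jf$. Let $a\in C(\Delta_n)$ vanish on $\{u_1\cdots u_n=0\}$, write $\ell^\varepsilon=(\ell^{j,\varepsilon})_{j\in I}$, and put
$$
\kappa^\varepsilon_{T-t}(u)=e^{-\lambda_nt}\E_u[a(Y_t)f(\ell^\varepsilon_t);t<\tau_J].
$$
Both $\kappa^\varepsilon$ and $A_j\kappa^\varepsilon$ belong to $C([0,T];\mathcal C)$. To see this, approximate $\ell^\varepsilon_t$ by Riemann sums, uniformly in $(t,u)$ in $L^1$, and use the Markov property and the strong continuity of $(U_t)$. The identity
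$$
f(\ell^\varepsilon_t)=f(0)+\sum_{j\in I}\int_0^tc_\varepsilon(Y^j_s)A_jf(\ell_t^\varepsilon-\ell_s^\varepsilon)ds
$$
and the Markov property show that $\kappa^\varepsilon$ has the form (\ref{kappa}), with $b=af(0)$ and $h=\sum_{j\in I}c_\varepsilon(u_j)A_j\kappa^\varepsilon$. So (\ref{mild}) reads
$$
m^n_T(b)=m^n_0(\kappa^\varepsilon_0)+\int_0^Tm^{n-1}_t(C_n\kappa^\varepsilon_t)dt+\sum_{j\in I}(\gamma^j-\gamma^j_\varepsilon)(A_j\kappa^\varepsilon).
$$
By Lemma \ref{loc}, $\kappa^\varepsilon$ converges in $C([0,T];\mathcal C)$. Thus $A_j\kappa^\varepsilon$ converges uniformly to a continuous function, and the last sum tends to zero. The limit of $\kappa^\varepsilon_t$ is $\T_{T-t}b$, because $K^j_tf_j=P_{\ell^j_t}f_j$ for $j\in I$ and $K^j_tf_j=1_{\{t<\tau_j\}}f_j$ for $j\in J$.

This proves (\ref{duality}) for $k=a\,f_1\otimes\dots\otimes f_n$. Since $D(A^2)\oplus\ker P_0$ is dense in $C(S)$, such functions determine finite signed measures on $\{u_1\cdots u_n>0\}$.\hfill$\Box$

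\bigskip\noindent{\bf Proof of Theorem \ref{main}.}\quad (i) The functions $F_k$, with $k\in\K$ vanishing near $u=0$, are continuous on $\overline\X$ and separate points. Their products are linear combinations of functions $H_k$. Hence the measures $m^n_t$, $n\ge1$, determine the law of $\eta_t$. By (\ref{duality}) and induction on $n$, they are determined by the law of $\eta_0$. Uniqueness of one-dimensional distributions for all initial laws implies uniqueness in law and the Markov property (\cite[Theorem 4.4.2]{EK}). Existence and continuity in $\eta$ are proved in Section 3, which uses only this uniqueness. Together with path continuity they give the strong Markov property.

(ii) For $k=ru^{r-1}$, $r\ge2$, we have $F_k=\sum_ip_i^r$, and our martingale problem reduces to that of (\ref{petrov}).

(iii) Fix $x\in S$ and $a\in C^2[0,1]$ vanishing near $0$. Take $b_r\in C(S)$ converging boundedly to $1_{\{x\}}$, and use $k=a'b_r$. By dominated convergence and Doob's inequality, the drift and martingale parts of $\sum_ia(p_i)b_r(x_i)$ converge locally uniformly in probability. Hence $t\mapsto\eta^x_t:=\eta_t(\cdot\times\{x\})$ is a.s.\ vaguely continuous. By the Markov property, almost surely, for each rational $q\ge0$ and each type $x$ present at time $q$, the process $\eta^x$ is vaguely continuous on $[q,\infty)$.

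Fix such a path, and let $(p,x)$ be a point of $\eta_t$, $t>0$. Choose a relatively compact open box $O=O_1\times O_2$ around it whose closure contains no other point of the support of $\eta_t$. For $s$ in some interval around $t$ we have $\eta_s(O)\ge1$ and $\eta_s(\partial O)=0$. Take a rational $q<t$ in this interval and a point $(p',x')\in O$ of $\eta_q$. The integer $\eta^{x'}_s(O_1)$ is continuous in $s\in[q,t]$, hence constant and positive. This forces $x'=x$. Therefore $\eta^x$ is vaguely continuous at $t$ for every type $x$ present at time $t$. So $\liminf_{s\to t}\mu_s(\{x\})\ge\mu_t(\{x\})$ for all $x$, and Scheff\'e's argument gives (iii).

(iv) By (\ref{duality}) with $n=1$, $m^1_t$ is carried by $[0,1]\times S_0$. Now let $n=2$, $k=1_{\{u_1u_2>0,\,x_1=x_2\}}$, $x_1,x_2\in S_0$ and $t>0$. By Lemma \ref{loc}, $K^j_t(x_j,\cdot)$ is diffuse when $t>\tau_j$. Hence $\T_tk(u,x)=0$ if $u_1u_2=0$. If $x_1\ne x_2$, then $\T_tk(u,x)\le\PP_u(\tau_1\wedge\tau_2=t)$. By (\ref{duality}) and Fubini's theorem, $m^2_t(k)=0$ for almost every $t$. So almost surely the assertion holds at almost every time. By the continuity of $\eta^x$ proved in (iii), a failure at one time would persist on an interval.\hfill$\Box$

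\section{Convergence of Moran models}

Consider $N\ge2$ individuals divided into families, each family having a type. Every individual dies at rate $(N-1+\theta)/2$ and is replaced at once. Suppose that the survivors form the configuration $\eta'$, with families of sizes $n'_j$ and types $x_j$. The newcomer joins family $j$ with probability $(n'_j-\alpha)/(N-1+\theta)$. It founds a new family with type in $dy$ with probability
\begin{equation}\label{urn}
\frac{\theta\nu_N(\eta',dy)+\alpha\sum_jQ_N(x_j,dy)}{N-1+\theta}.
\end{equation}
Here $Q_N$ and $\nu_N$ are Markov kernels. If $\theta<0$ we assume that (\ref{urn}) is nonnegative, as it is when $\nu_N$ is the average of the $Q_N(x_j,\cdot)$. For $Q_N\equiv\nu_N\equiv\nu_0$ this is, up to the time scale, the model of \cite{RW}. Giving mass $1/N$ to each individual, we get an $\X$-valued process $\eta^N$, with generator $L_N$. Put
$$
\beta_N=\Gamma(1-\alpha)N^\alpha,\qquad A_N=\beta_N(Q_N-\Id).
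$$

\begin{thm}\label{moran}
Suppose that
\begin{enumerate}
\item[\rm(a)] $(\Id-A_N)^{-1}f\to R_1f$ uniformly on $S$, for each $f\in C(S)$;
\item[\rm(b)] $\nu_N(\eta',\phi)\to\nu(\phi)$ uniformly in $\eta'$, for each $\phi\in D(A)$.
\end{enumerate}
If $\eta^N_0$ converges in law in $\X$, then $\eta^N$ converges in law in $D([0,\infty);\X)$ to a solution of the martingale problem.
\end{thm}

\begin{proof}
{\it Step 1: test functions.} Let $k$ be as in (\ref{test}). Set $\chi_N=(\Id-A_N)^{-1}(\phi-\psi)$ and $\psi_N=A_N\chi_N=\chi_N-\phi+\psi$. Since $R_1(\phi-\psi)=\phi$, we have $\chi_N\to\phi$, $\psi_N\to\psi$ and $Q_N\chi_N\to\phi$ uniformly. For $1\le r\le N+1$, define
$$
k_N(r,x)=Q_N\chi_N(x)-\frac{\Gamma(r)}{\Gamma(r-\alpha)N^\alpha}\psi_N(x)+g\Big(\frac{r-1}N,x\Big).
$$
Then $k_N(1,\cdot)=\chi_N$, and $k_N(r,x)-k(r/N,x)\to0$ uniformly in $r\le N$ and $x$. For a state with family sizes $n_i=Np_i$, put
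$$
F_N=\frac1N\sum_i\sum_{r=1}^{n_i}k_N(r,x_i).
$$
Then $F_N-F_k\to0$ uniformly. All error terms below are uniform.

\smallskip\noindent{\it Step 2: the drift.} We suppress the type variable. Let $b_N(0)=0$ and
$$
b_N(r)=(r-\alpha)k_N(r+1)+\alpha Q_N\chi_N-rk_N(r),\qquad1\le r\le N .
$$
Of the $N$ possible deaths, $N-n_i$ leave family $i$ with size $n_i$, and $n_i$ leave it with size $n_i-1$. Summing over all transitions, we obtain
\begin{align*}
2L_NF_N=\sum_i\Big[&(1-p_i)b_N(n_i)+p_ib_N(n_i-1)\\
&-p_i(n_i-1)\big(k_N(n_i)-k_N(n_i-1)\big)-\theta p_ik_N(n_i)\Big]+\theta\bar\nu_N(\chi_N).
\end{align*}
Here $\bar\nu_N$ is the average of $\nu_N(\eta',\cdot)$ over the $N$ deaths, and the third term is zero if $n_i=1$. The first two terms of $k_N$ contribute exactly zero to $b_N$. Hence, with $p=r/N$,
\begin{gather*}
b_N(r)=pg'(p)-\alpha g(p)+p\,o(1),\qquad b_N(r-1)=pg'(p)-\alpha g(p)+o(1),\\
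(r-1)\big(k_N(r)-k_N(r-1)\big)=pk'(p)+o(1).
\end{gather*}
For the last formula we used that $s_r=\Gamma(r)/\Gamma(r-\alpha)$ satisfies $(r-1)(s_r-s_{r-1})=\alpha s_r$ for $r\ge2$. By (b) and (\ref{gen}), $L_NF_N=LF_k+o(1)$.

\smallskip\noindent{\it Step 3: the bracket.} At each event $F_N$ jumps by $(k^+-k^-)/N$, where $k^-$ is the value of $k_N$ at the family of the dying individual before the death, and $k^+$ is its value at the family of the newcomer after the birth. So the predictable bracket of $F_N(\eta^N)$ has rate
$$
q_N=\frac{N-1+\theta}{2N}\,\E(k^+-k^-)^2 .
$$
For $e=1,2$ we have $\E(k^-)^e=\sum_ip_ik(z_i)^e+o(1)$. Given the death, the mean of $(k^+)^e$ is
$$
\sum_ip_ik(z_i)^e+o(1)+\frac\alpha{N-1+\theta}\sum_j\big[Q_N(\chi_N^e)(x_j)-k_N(n'_j+1,x_j)^e\big].
$$
Writing $K$ for the number of families, we get
\begin{equation}\label{bracket}
q_N=\langle k,k\rangle_\eta+o(1)+O(K/N).
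\end{equation}
If $\phi=\psi=0$, then $\chi_N=0$ and $|k_N(r+1,x)|\le Cr/N$, so the term $O(K/N)$ can be omitted.

\smallskip\noindent{\it Step 4: the limit.} The processes $F_N(\eta^N)$ have bounded drifts, bounded bracket rates and jumps of order $1/N$. So they are tight, with continuous limits. Countably many $F_k$, with $k$ vanishing near $u=0$, embed $\overline\X$ in $\mathbb R^{\mathbb N}$. Therefore $(\eta^N)$ is tight in $D([0,\infty);\overline\X)$, and every limit point $\eta$ is continuous.

Steps 2 and 3 with $k=ru^{r-1}$, $r\ge2$, show that the ranked masses of $\eta$ solve the martingale problem for the continuous extension of (\ref{petrov}). By \cite{E14} and $\eta_0\in\X$, almost surely $\eta_t\in\X$ for all $t$. By Skorokhod's representation we may assume that $\eta^N\to\eta$ locally uniformly, almost surely. Then $K/N\to0$ at every time, since
$$
\frac KN\le\frac1{N\varepsilon}+\sum_{i:\,p_i\le\varepsilon}p_i
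$$
and no mass is lost in the limit. The functions $F_k$, $LF_k$ and $\langle k,k\rangle_\eta$ are bounded and continuous on $\X$. By Step 2, (\ref{bracket}) and bounded convergence, $\eta$ solves the martingale problem. Uniqueness gives convergence of the whole sequence. As all the processes live in $\X$, the convergence holds in $D([0,\infty);\X)$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}(i).}\quad Take $Q_N=\beta_NR_{\beta_N}$, and take $\nu_N=\nu$ if $\theta\ge0$ and $\nu_N=\nu_0$ if $\theta<0$. For $f\in C(S)$, the pair $(\phi,\psi)=(R_1f,R_1f-f)$ is admissible. The function $\chi=\phi-\psi/\beta_N$ satisfies $Q_N\chi=\phi$, so $(\Id-A_N)\chi=f-\psi/\beta_N$. Since $(\Id-A_N)^{-1}$ is a contraction, (a) holds, and (b) is clear. Every law on $\X$ is a limit of laws of $N$-individual states, so solutions exist.

If $\eta_r\to\eta$ in $\X$, choose $N_r\uparrow\infty$ and $N_r$-individual states within $1/r$ of $\eta_r$, such that the corresponding Moran laws are within $1/r$ of $\PP_{\eta_r}$. Theorem \ref{moran} along this sequence gives $\PP_{\eta_r}\to\PP_\eta$.\hfill$\Box$

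\begin{cor}\label{univ}
Let $\theta>-\alpha$, and let $Q_N=Q$ be a fixed Feller kernel with a unique invariant probability measure $\nu_0$. Whatever the kernels $\nu_N$ are, if $\eta_0^N$ converges in law in $\X$, then $\eta^N$ converges to the diffusion with the parent independent semigroup $P_s\equiv\nu_0$.
\end{cor}

\begin{proof}
By unique ergodicity, the Ces\`aro means of $Q^rf$ converge uniformly to $\nu_0(f)$. Hence so do the Abel means $(\Id-A_N)^{-1}f$. This is (a). Condition (b) holds because $D(A)$ consists of the constants.
\end{proof}

We show in Section 4 that this limit is reversible, with $\mu_t$ distributed as $\Pi_{\alpha,\theta,\nu_0}$ in equilibrium. For comparison, let $\alpha=0$ and let $\nu_N$ be the image under $Q$ of the type distribution of the survivors. The limit is then the classical Fleming--Viot process with mutation operator $\frac\theta2(Q-\Id)$, which depends on all of $Q$.

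\begin{rem}
Let $S$ be the circle and let $Q_N$ make symmetric steps $\pm\delta_N$, where $\delta_N\to0$ and $\beta_N\delta_N^2\to\sigma^2\in[0,\infty]$. Condition (a) can be checked on characters. If $0<\sigma<\infty$, the limit has Brownian mutation, $A=\frac{\sigma^2}2\frac{d^2}{dx^2}$. If $\sigma=\infty$, it is parent independent with uniform $\nu_0$. If $\sigma=0$, then $P_s\equiv\Id$, and the test functions $k=\phi$ show that $\mu_t$ is the classical Fleming--Viot process with mutation operator $\frac\theta2(\nu-\Id)$. So for $\theta>0$ our family joins the diffusion of the Dirichlet process to that of the Pitman--Yor process.
\end{rem}

\section{Reversible and stationary distributions}

For a probability measure $\Pi$ on $\X$, let $m=\int\mu\,d\Pi$ be its mean type distribution.

\begin{thm}\label{rev}
The distribution $\Pi$ is reversible if and only if the following two conditions hold.

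{\rm(i)} $\theta\nu P_0=\theta m$, and there is a sub-$\sigma$-field $\mathcal G$ of the Borel sets of $S$ such that $P_sf=\E_m[f\,|\,\mathcal G]$, $m$-a.e., for all $s\ge0$ and $f\in C(S)$.

{\rm(ii)} Under $\Pi$ the ranked masses have law $PD(\alpha,\theta)$, and their types $\xi_1,\xi_2,\dots$ are independent of the masses, with $\xi_1\sim m$ and
\begin{equation}\label{pred}
\PP(\xi_{n+1}\in\cdot\,|\,\xi_1,\dots,\xi_n)=\frac{\theta m+\alpha\sum_{j\le n}P_0(\xi_j,\cdot)}{\theta+n\alpha}.
\end{equation}
\end{thm}

For $\theta>0$, the sequences (\ref{pred}) are the kernel based Dirichlet sequences of \cite{BDLPR}; see also \cite{SS}.

\begin{cor}\label{lsy}
Suppose that $(P_s)$ has a unique invariant probability measure $\nu_0$, and that $\nu_0$ has full support. A reversible distribution exists if and only if $P_s\equiv\nu_0$. It is then unique, and under it $\mu$ has law $\Pi_{\alpha,\theta,\nu_0}$.
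\end{cor}

The proofs rest on an integration by parts. Let $\Pi$ be stationary, so that its ranked masses have law $PD(\alpha,\theta)$. Define the correlation measures
$$
\sigma_n(w)=\int\sum_{i_1,\dots,i_n\ {\rm distinct}}w(z_{i_1},\dots,z_{i_n})\,d\Pi .
$$
By \cite[Theorem 2.1]{H}, the mass marginal of $\sigma_n$ has density
$$
\rho_n(p)=d_n(1-|p|)^{\theta+n\alpha-1}\prod_jp_j^{-1-\alpha}
$$
on the interior $\Delta_n^\circ$, where $d_n>0$ and $d_1=\Gamma(\theta+1)/(\Gamma(1-\alpha)\Gamma(\theta+\alpha))$. We set $\sigma_0=\rho_0=d_0=1$. Consider the vector fields $X_j=p_j(\partial_j-Z)$, where $Z=\sum_lp_l\partial_l$, and put $D_jw=X_jw-(\alpha+\theta p_j)w$. Since $\operatorname{div}X_j=1-(n+1)p_j$ and $X_j\log\rho_n=-1-\alpha+(n+1-\theta)p_j$, we have
\begin{equation}\label{div}
\rho_nD_jw=\operatorname{div}(\rho_nwX_j).
\end{equation}

\begin{lem}\label{ibp}
Let $\Pi$ be reversible. Then $\sigma_n=\rho_ndp\otimes M_n$ for symmetric probability measures $M_n$ on $S^n$, with $M_0=1$ and $M_1=m$. For all $n\ge0$, $b\in C(S^n)$, $p\in\Delta_n^\circ$ and admissible $(\phi,\psi)$,
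\begin{equation}\label{key}
(\theta+n\alpha)M_{n+1}(b\otimes\phi)-M_n\Big(b\Big[\theta\nu(\phi)+\alpha\sum_{j\le n}\phi(x_j)\Big]\Big)
=\frac{d_{n+1}}{d_n}(1-|p|)^\alpha M_{n+1}(b\otimes\psi).
\end{equation}
If $\Pi$ is only stationary, the factorization of $\sigma_1$ and the case $n=0$ of (\ref{key}) still hold.
\end{lem}

\begin{proof}
Reversibility and (\ref{prod}) give
\begin{equation}\label{sym}
\int\big(2FLG+\langle\nabla F,\nabla G\rangle_\eta\big)d\Pi=0,\qquad F,G\in\D .
\end{equation}
For $F=1$ this needs only stationarity. Let $\mathcal W_n$ be the span of the products $\prod_{j\le n}a_j(p_j)b_j(x_j)$, where $a_j\in C^\infty[0,1]$ vanishes near $0$ and $b_j\in C(S)$. Take for $F$ the distinct sum of some $w\in\mathcal W_n$, and take $G=F_k$. In the sums over $i$ in (\ref{sym}), separate the indices which occur in $F$ from the others. This gives
\begin{align}
0={}&\sigma_{n+1}\big(D_{n+1}(w\otimes k)+\alpha\,w\otimes\phi\big)+\sum_{j\le n}\sigma_n\big(D_j(w\,k(z_j))\big)\nonumber\\
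&+\sigma_n\Big(w\Big[\theta\nu(\phi)+\alpha\sum_{j\le n}\phi(x_j)\Big]\Big).\label{corr}
\end{align}

First take $k\in\mathcal W_1$, so that $\phi=0$. By induction and symmetry, $\sigma_n(D_jw)=0$ for all $w\in\mathcal W_n$ and $j\le n$. For a product $b\in C(S^n)$, write $\int_{S^n} b(x)\sigma_n(dp,dx)=v(p)\rho_n(p)dp$ with $v$ bounded. By (\ref{div}), $X_jv=0$ in the sense of distributions on $\Delta_n^\circ$. The fields $X_j$ have determinant $(1-|p|)\prod_jp_j>0$, so $v$ is constant. This proves the factorization.

Next take $k=\phi-u^\alpha\psi$ and a product $w=a(p)b(x)$, with $a$ compactly supported in $\Delta_n^\circ$. The middle term of (\ref{corr}) vanishes by what we have just proved. The contribution of $\phi$ to the first term is $M_{n+1}(b\otimes\phi)$ times a number depending only on $a$. The choice $b=\phi=1$, $\psi=0$ in (\ref{corr}) shows that this number is $-(\theta+n\alpha)\int a\rho_n$.

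For the contribution of $\psi$, apply (\ref{div}) on $\{p_{n+1}>\varepsilon\}$. There is no flux through the face of total mass one, since $\theta+(n+1)\alpha>0$. Hence
\begin{align*}
\int\rho_{n+1}D_{n+1}(a\,p_{n+1}^\alpha)&=-\lim_{\varepsilon\to0}\varepsilon^{1+\alpha}(1-\varepsilon)\int a(p)\rho_{n+1}(p,\varepsilon)dp\\
&=-\frac{d_{n+1}}{d_n}\int a(p)\rho_n(p)(1-|p|)^\alpha dp .
\end{align*}
So (\ref{corr}) is (\ref{key}) integrated against $a\rho_n$. Since $a$ is arbitrary and products $b$ span a dense subspace, (\ref{key}) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rev}.}\quad Let $\Pi$ be reversible and $n\ge1$. The left side of (\ref{key}) does not depend on $p$, while $(1-|p|)^\alpha$ is not constant. So both sides vanish.

For $f\in C(S)$ and $s\ge0$, the pair $(\int_0^sP_rf\,dr,\,P_sf-f)$ is admissible. The vanishing of the right side gives $M_{n+1}(b\otimes f)=M_{n+1}(b\otimes P_sf)$, and in particular $mP_s=m$. By density, the left side vanishes for $\phi=P_sf$. With $n=1$ and $b=1$ this gives $\theta\nu P_s=\theta m$. In general it then gives
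\begin{equation}\label{rec}
(\theta+n\alpha)M_{n+1}(b\otimes f)=M_n\Big(b\Big[\theta m(f)+\alpha\sum_{j\le n}P_sf(x_j)\Big]\Big).
\end{equation}
For $n=1$, this shows that $m(b\,P_sf)$ is symmetric in $(b,f)$ and does not depend on $s$. So on $L^2(m)$ all the $P_s$ equal one self-adjoint idempotent Markov operator. Such an operator is a conditional expectation (\cite{Ba}), which proves (i). By (\ref{rec}), the $M_n$ are the marginals of the sequence (\ref{pred}). Correlation measures determine a law on $\X$, because $\eta([\varepsilon,1]\times S)\le1/\varepsilon$. This proves (ii).

Conversely, assume (i) and (ii), and let $S'$ be the support of $m$. By continuity, $P_sf=P_0f$ on $S'$. Since $mP_0=m$, $P_0$ restricts to an idempotent Feller kernel $Q$ on $S'$. An admissible pair satisfies $Q\phi=\phi$ and $Q\psi=0$ on $S'$, and $\theta\nu(\phi)=\theta m(\phi)$. Hence the diffusion on the type space $S'$, with the constant semigroup $Q$ and immigration law $m$, solves our martingale problem. By Theorem \ref{moran}, it is the limit of the Moran models with $Q_N=Q$ and $\nu_N=m$.

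The sequence (\ref{pred}) is exchangeable. For $\theta<0$ it is i.i.d. For $\theta\ge0$, let $(\zeta_j)$ be a Blackwell--MacQueen urn sequence with parameter $(\theta/\alpha)m$, read as a constant sequence with law $m$ if $\theta=0$. Draw the $\xi_j$ conditionally independently from $Q(\zeta_j,\cdot)$. By (i), $\E(Qf(\xi_j)-Qf(\zeta_j))^2=0$. So $Q(\xi_j,\cdot)=Q(\zeta_j,\cdot)$ almost surely, and the exchangeable sequence $(\xi_j)$ obeys (\ref{pred}).

Now sample $N$ individuals independently from the families of a configuration with law $\Pi$, in proportion to mass. The sample is exchangeable. By Pitman's prediction rule (\cite{Pi}) and (\ref{pred}), the conditional law of one individual given the others is exactly the replacement rule of the Moran model. This model is therefore a Gibbs sampler for the law of the sample, and so it is reversible for that law. The sample configuration converges almost surely to the configuration it was drawn from. By Theorem \ref{moran}, $\Pi$ is reversible.\hfill$\Box$

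\bigskip\noindent{\bf Proof of Corollary \ref{lsy}.}\quad Under (i), $m$ is invariant for $(P_s)$, and so is $m(\cdot\,|\,O)$ for every $O\in\mathcal G$ with $m(O)>0$. Hence $m=\nu_0$ and $\mathcal G$ is trivial. By continuity and full support, $P_sf\equiv\nu_0(f)$. Conversely, in that case (i) holds exactly for $m=\nu_0$, and the sequence (\ref{pred}) is i.i.d.\hfill$\Box$

\bigskip
Without reversibility there is still a unique equilibrium when $\theta>0$. It generalizes the Pitman--Yor process to arbitrary mutation.

\begin{pro}
Let $\theta>0$. For every mutation semigroup there is a unique stationary distribution $\Pi$, and
$$
|\PP_\eta(\eta_t\in O)-\Pi(O)|\le(1+\theta)e^{-\theta t/2}
$$
for all $\eta\in\X$, $t\ge0$ and Borel $O\subset\X$. Its mean type distribution is $m=\lambda\,\nu R_\lambda$, where $\lambda=\Gamma(1-\alpha)\Gamma(\theta+\alpha)/\Gamma(\theta)$.
\end{pro}

\begin{proof}
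We use the classical lines of descent argument (\cite{T}) for the Moran models which gave existence. For each ordered pair of individuals, at rate $1/2$ the first is replaced by a child of the second. The child founds a new family with probability $\alpha/n'$, where $n'$ is the size of the parent's family after the death. In addition, each individual is replaced by an immigrant at rate $\theta/2$.

Drive two copies, with different initial states, by the same randomness. No family contains both descendants of immigrants and descendants of initial individuals. So the descendants of immigrants have the same families and types in both copies. Traced backwards, the number of ancestral lines which have not ended in an immigration is a death process with rates $\lambda_n$. With independent standard exponential variables $e_n$, the copies differ at time $t$ with probability at most
$$
\PP\Big(\sum_{n\le N}\frac{e_n}{\lambda_n}>t\Big)\le e^{-\lambda_1t}\prod_{n\ge2}\frac{\lambda_n}{\lambda_n-\lambda_1}=(1+\theta)e^{-\theta t/2}.
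$$
Total variation is lower semicontinuous under weak convergence. So the same bound holds between the laws of $\eta_t$ for any two initial distributions. These laws are therefore Cauchy in total variation as $t\to\infty$, and the first assertion follows.

Finally, (\ref{key}) with $n=0$ says that $\theta m(\phi)-\theta\nu(\phi)=d_1m(\psi)$. Take $\phi=R_\lambda f$ and $\psi=\lambda\phi-f$, with $\lambda=\theta/d_1$.
\end{proof}

\begin{rem}
The parent independent case is linked to \cite{FS19} as follows. By (\ref{sym}), the Dirichlet form of our process equals $\frac12\int\langle\nabla F,\nabla G\rangle_\eta d\Pi$ on $\D$. For bounded Borel $f$, choose uniformly bounded $k_r\in\mathcal W_1$ with $\int\sum_ip_i(k_r(z_i)-f(x_i))^2d\Pi\to0$. Then $F_{k_r}\to\mu(f)$ in $L^2(\Pi)$, together with its gradient. By the chain rule, the bilinear form on cylindrical functions studied in \cite{FS19} is a restriction of this closed form, and so it is closable. For diffuse $\nu_0$ we expect our process to agree, up to a linear time change, with that of \cite{FRSW}. We neither prove nor use this identification.
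\end{rem}

\end{document}
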